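\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fe}{\mathfrak e}
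\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Higgs}{\mathrm{Higgs}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pol}{pol}

\begin{document}
\title[Symplectic leaves with poles of arbitrary order]{Symplectic leaves of meromorphic Hitchin systems with poles of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group. We study $G$-Higgs bundles on a curve of genus $g$ whose polar part along an effective divisor lies in a fixed coadjoint orbit. The divisor, the orbit and the degree are arbitrary. For $g\geq1$ the stable ones, if there are any, form a single symplectic leaf; this fails for $g=0$. For $g\geq 2$ we prove that the general Hitchin fiber of this leaf consists of Lagrangian abelian varieties if and only if the polar part of a Higgs field determines the principal parts of its eigenvalues. We also give a local criterion for Liouville integrability. It holds for all divisors and all orbits exactly when every simple factor of the Lie algebra of $G$ embeds in $\mathfrak{so}_8$.
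\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Overview}
The invariant polynomials of a Higgs field define an integrable system on the moduli space of Higgs bundles over a curve $C$ \cite{Hitchin}. When the field has poles bounded by a divisor $D$, Bottacin \cite{Bottacin} and Markman \cite{Markman} showed that the moduli space is Poisson. The polar part of the field is a linear form on the Lie algebra of the group of frames over $D$, and Hamiltonian flows preserve its coadjoint orbit. Each orbit $\cO$ therefore gives a candidate for a symplectic leaf: the locus $\Higgs^{\cO,s}(C,D)$ of stable Higgs bundles with polar part in $\cO$. Lee and Lee \cite{LL} raise two questions about it.

\begin{ques}\label{q:leaf}
Does this locus consist of exactly one leaf, whatever the orbit?
\end{ques}

\begin{ques}\label{q:int}
Does its Hitchin map extend to a proper Lagrangian fibration by abelian varieties?
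\end{ques}

They answer both questions positively under three hypotheses: the group is $\mathrm{GL}_r$, the divisor is reduced, and generic parabolic weights exist, which is a coprimality condition \cite[Theorems 1.3 and 1.7, Assumption 1.4]{LL}. Their method is to resolve $\ov\cO$ by flags.

Several other results concern simple poles. Shu \cite{Shu} proves irreducibility of the corresponding Betti spaces for $\mathrm{GL}_r$ without any genericity. Alekseev \cite{Alekseev} shows that leaves through regularly stable $G$-Higgs bundles are open in their residue loci, and Kydonakis--Zhao \cite{KZ} describe the leaves on a cotangent locus of logahoric Higgs moduli. Complete integrability for reductive groups is proved by Baraglia--Kamgarpour--Varma \cite{BKV} in the parahoric setting. Huang--Su \cite{HS} obtain fibrations by abelian varieties for residue conditions with generic semisimple data.

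In this paper we remove all three hypotheses. For a pole of higher order the orbits have no usable classification, and flags no longer suffice. The two questions then have different answers. The first stays positive in every positive genus. The second depends on the orbit, and for $g\geq2$ we determine exactly which orbits give Lagrangian abelian varieties as general fibers. This complements Boalch's program \cite{Boalch}, which works with a class of ``good'' leaves chosen in advance.

\subsection{Main results}
Let $C$ be a smooth connected projective complex curve of genus $g$, and let $D>0$ be an effective divisor. Let $G$ be a connected reductive group of rank $r$ with Lie algebra $\fg$. We fix a topological type $d\in\pi_1(G)$ and a nondegenerate invariant form $\langle\,,\rangle$ on $\fg$ that is a positive multiple of the Killing form on each simple factor.

The group $G_D$ of maps $D\to G$ acts on the space $\fg_D^*=\fg\otimes H^0(K_C(D)|_D)$ of polar parts. We fix an orbit $\cO=\prod_{p\in D}\cO_p$. We always assume that $\cO$ annihilates the center of $\fg$, as the residue theorem requires. We write $\Higgs^{\cO,s}$ and $\Higgs^{\ov\cO,s}$ for the loci of stable $G$-Higgs bundles with polar part in $\cO$ and in $\ov\cO$, and $\Higgs^{\ov\cO,ss}$ for the semistable moduli space; see Section~\ref{sec:moduli}.

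\begin{theorem}[Proposition~\ref{prop:leaves}, Theorem~\ref{thm:irr}, Example~\ref{ex:genus0}]\label{thm:A}
Let $G$, $D$, $d$ and $\cO$ be arbitrary.
\begin{enumerate}
\item If $g\geq1$ and $\Higgs^{\cO,s}$ is non-empty, then it is irreducible, it is a symplectic leaf, and its closure in the stable locus is $\Higgs^{\ov\cO,s}$.
\item If $g\geq2$, then $\Higgs^{\cO,s}$ is non-empty and dense in $\Higgs^{\ov\cO,ss}$.
\item If $g=0$, the components of $\Higgs^{\cO,s}$ are leaves and the closure is still $\Higgs^{\ov\cO,s}$. However, $\Higgs^{\cO,s}$ can be disconnected, already for $\mathrm{Sp}_4$ and three simple poles.
\end{enumerate}
\end{theorem}

To state the answer to Question~\ref{q:int}, choose a coordinate $z$ at $p$ and a point $A\in\cO_p$. A \emph{lift} of $A$ is a form $\gamma\in\fg(\!(z)\!)dz$ with polar part $A$. The eigenvalues of $\ad\gamma$ are Puiseux series $\sum_j c_jz^jdz$. The \emph{principal part} of such a series is the sum of its terms with $j\leq-1$.

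\begin{definition}
The orbit $\cO_p$ is \emph{spectrally determined} if the principal parts of the eigenvalues of $\ad\gamma$, counted with multiplicity, are the same for all lifts $\gamma$ of $A$.
\end{definition}

\begin{example}\label{ex:det}
Every orbit with a simple pole is spectrally determined. If $e,f$ are the nilpotent members of an $\mathfrak{sl}_2$-triple, the orbit of $e\,dz/z^2$ is not: the lift $(e/z^2+cf)dz$ has the eigenvalue $2\sqrt c\,dz/z$.
\end{example}

\begin{theorem}[Theorem~\ref{thm:acis}]\label{thm:B}
Let $g\geq2$. The following are equivalent.
\begin{enumerate}
\item Every $\cO_p$ is spectrally determined.
\item The general non-empty fiber of the proper Hitchin map on $\Higgs^{\ov\cO,ss}$ lies in the leaf $\Higgs^{\cO,s}$ and is a disjoint union of Lagrangian abelian varieties.
\item The components of the general non-empty Hitchin fiber of $\Higgs^{\cO,s}$ are Lagrangian and birational to abelian varieties.
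\end{enumerate}
\end{theorem}

Condition (3) is necessary for a partial compactification as in Question~\ref{q:int}. Thus none exists when (1) fails. The main step is Proposition~\ref{prop:structure}, a normal form for the Cartan subalgebras of $\fg(\!(z)\!)$ whose integral elements all lie in $\fg[\![z]\!]$. It takes over the role played by flags in \cite{LL}.

\subsection{Applications to Liouville integrability}
Call a leaf \emph{Liouville integrable} if its image under the Hitchin map has half its dimension. Equivalently, the general fibers are Lagrangian, but they need not be compact. We attach to each $\cO_p$ an integer $\ind\cO_p\geq r$. For $g\geq2$, the leaf is Liouville integrable if and only if $\ind\cO_p=r$ for all $p$ (Theorem~\ref{thm:liouville}).

For a simple pole with residue $x$, our invariant is the index of the centralizer $\fg_x$. That it equals $r$ was conjectured by Elashvili and proved in \cite{Yakimova,deGraaf,CM}; we do not use this result. Our criterion is an analogue of Bolsinov's criterion for the argument shift method \cite{Bolsinov}. For poles of higher order the equality can fail, and we determine for which groups it does.

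\begin{theorem}[Section~\ref{sec:class}]\label{thm:C}
Let $g\geq2$, and suppose that $G$ is not a torus.
\begin{enumerate}
\item All leaves satisfy the conditions of Theorem~\ref{thm:B} if and only if $D$ is reduced.
\item If every simple factor of $\fg$ has type
\[
A_1,\ A_2,\ A_3,\ B_2,\ B_3,\ D_4\ \text{or}\ G_2,
\]
that is, embeds in $\mathfrak{so}_8$, then all leaves are Liouville integrable, for every $D$.
\item If $\fg$ has a simple factor of any other type, then some leaf is not Liouville integrable as soon as $D$ has a point of multiplicity at least $2$ (at least $4$ if that type is $B_4$).
\end{enumerate}
In particular, for $\mathrm{GL}_r$ and non-reduced $D$, all leaves are Liouville integrable if and only if $r\leq4$.
\end{theorem}

\begin{remark}
Three points are left open. We do not prove Theorems~\ref{thm:B} and~\ref{thm:C} for $g\leq1$. The partial compactification in Theorem~\ref{thm:B} may be singular, and we do not construct a smooth flat model, as \cite{LL} does under its hypotheses. Finally, we do not decide whether Liouville integrability can fail in type $B_4$ with poles of order $2$ or $3$.
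\end{remark}

\section{Coadjoint orbits and their lifts}\label{sec:local}
In this section $\fg$ is semisimple of dimension $r+2N$. We fix a polar part $A$ at $z=0$, and $\cO$ denotes its orbit under $G[\![z]\!]$. We will also use lifts with coefficients in a field extension of $\C$. The idea of studying an orbit through its general lifts goes back to Kazhdan--Lusztig \cite{KL}.

\subsection{The index}
A lift $\gamma$ defines a skew form $B_\gamma(u,v)=\langle\gamma,[u,v]\rangle/dz$. In a suitable basis of $\fg[\![z]\!]$, which we call \emph{normal}, its matrix consists of a zero block of size $r$ and of blocks
\[
\begin{pmatrix}0&z^{a_i}\\-z^{a_i}&0\end{pmatrix},\qquad a_1\leq\dots\leq a_N\leq\infty .
\]
The sum $a_1+\dots+a_s$ is the least valuation of a principal Pfaffian of size $2s$ of $B_\gamma$, in any basis. The negative $a_i$ depend only on $A$. Since $\dim\cO$ is the rank of the form $\res(B_\gamma\,dz)$,
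\begin{equation}\label{eq:dimO}
\dim\cO=2\sum_i\max(-a_i,0).
\end{equation}

\begin{definition}
Put
\[
\fc(\gamma)=\{u(0)\mid u\in\fg[\![z]\!],\ [\gamma,u]\in z\fg[\![z]\!]dz\}\subset\fg .
\]
The \emph{index} $\ind\cO$ is the minimum of $\dim\fc(\gamma)$ over all lifts of $A$.
\end{definition}

A normal basis shows that $\dim\fc(\gamma)=r+2\,\#\{i\mid a_i>0\}$. The same definition applies to reductive $\fg$. The index is additive over the center and the simple factors, and an orbit is spectrally determined if and only if its components in the simple factors are.

\begin{lemma}\label{lem:index}
Let $\gamma$ be a lift of $A$.
\begin{enumerate}
\item For $w\in\fg[\![z]\!]$, the space $\fc(\gamma+w\,dz)$ depends only on $w(0)$. For $w(0)$ in a dense open subset of $\fg$, it is an abelian subalgebra of dimension $\ind\cO$.
\item If $\fg=W\oplus\fc(\gamma)$, then $B_\gamma$ is nondegenerate on $W(\!(z)\!)$.
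\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we use the argument of Duflo--Vergne \cite{DV}. Let $\mathfrak h$ be the space of values $u(0)$ of those $u\in\fg[\![z]\!]$ for which $[\gamma,u]$ is holomorphic. It depends only on $A$. In a normal basis one sees that $B_\gamma(u,v)|_{z=0}$ defines a skew form $\beta$ on $\mathfrak h$ with kernel $\fc(\gamma)$. Adding $w\,dz$ to $\gamma$ adds $\langle w(0),[\cdot,\cdot]\rangle$ to $\beta$. The rank is maximal on a dense open subset of this affine family of forms. At a form of maximal rank, every direction of the family restricts to zero on the kernel. So the kernel is abelian.

For (2), the normal basis vectors with $a_i\leq0$ have a Gram matrix $M$ whose inverse has entries in $\C[\![z]\!]$. The other basis vectors reduce to a basis of $\fc(\gamma)$, and they pair with all of $\fg[\![z]\!]$ into $z\C[\![z]\!]$. The module $W[\![z]\!]$ has a basis that differs from the first group of vectors by combinations of the second. Its Gram matrix is $M+O(z)$, which is invertible.
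\end{proof}

\subsection{Saturated lifts}
Let $\gamma$ be regular semisimple, with centralizer $\ft_\gamma\subset\fg(\!(z)\!)$, and let $\Pi$ be the orthogonal projection onto $\ft_\gamma$. For $j\in\mathbb Q$, let $\ft_j\subset\ft_\gamma$ consist of the elements whose adjoint eigenvalues lie in $\C z^j$. Over some $\C(\!(z^{1/m})\!)$, the algebra $\ft_\gamma$ is conjugate to a constant Cartan subalgebra. Hence $\ft_\gamma$ is the completed direct sum of the $\ft_j$, we have $\ft_{j+1}=z\ft_j$, and $\ft_j$ is dual to $\ft_{-j}$. The space $\ft_0$ is spanned by elements with rational eigenvalues, and the form is positive definite on their real span.

The lattice $\ft_{\geq0}$ consists of the elements with integral eigenvalues, and its dual lattice is $\ft_{>-1}$. It contains $\fz=\ft_\gamma\cap\fg[\![z]\!]$, whose dual lattice is $\fz^\vee=\Pi(\fg[\![z]\!])$.

\begin{definition}
A regular semisimple lift is \emph{saturated} if $\fz=\ft_{\geq0}$.
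\end{definition}

\begin{lemma}\label{lem:proj}
The lift $\gamma$ is saturated if and only if $z\Pi$ preserves $\fg[\![z]\!]$.
\end{lemma}

\begin{proof}
The second condition says that $z\fz^\vee\subset\fz$. It holds if $\fz=\ft_{\geq0}$, since then $z\fz^\vee=\ft_{>0}$. Conversely, it implies $\ft_{>0}\subset\fz$. Thus $\fz=\fs\oplus\ft_{>0}$ for some $\fs\subset\ft_0$, and $z\fz^\vee=\fs^\perp\oplus\ft_{>0}$, so that $\fs^\perp\subset\fs$. If $\bar s$ is the complex conjugate of $s\in\ft_0$, then $\ad\bar s$ is a polynomial in $\ad s$ with constant coefficients. So $\fs$ is stable under conjugation, and positivity gives $\fs^\perp=0$.
\end{proof}

The next proof is an elementary form of the equality between the Sugawara and Heisenberg energy operators at level one, which underlies the constructions of Kac--Peterson \cite{KP}.

\begin{proposition}\label{prop:structure}
Let $\gamma$ be saturated. After conjugation by $G[\![z]\!]$, there are a Cartan subalgebra $\ft\subset\fg$ and a semisimple $\mu\in\fg$, whose adjoint eigenvalues are rational and lie in $[-1,1]$, such that
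\[
\Ad(z^\mu)\gamma=\sum_{j\in\mathbb Q}\lambda_jz^j\,\frac{dz}z,\qquad\lambda_j\in\ft,\qquad[\mu,\lambda_0]=0 .
\]
\end{proposition}

\begin{proof}
We may assume that $\fg$ is simple. Choose a basis $s_i\in\ft_{j_i}$ of $\ft_\gamma$ with $0\leq j_i<1$, and let $s_i^*\in\ft_{-j_i}$ be the dual basis. By saturation, $s_i$ and $zs_i^*$ lie in $\fg[\![z]\!]$. In any representation, the operator $\Omega=\sum_is_i^*s_i$ has at most a simple pole, and it acts on the $\ft_\gamma$-weight space of weight $\chi$ by $\langle\chi,\chi\rangle$.

\emph{Step 1: passing to a simply laced algebra.} If $\fg$ is simply laced, put $\tilde\fg=\fg$. Otherwise let $\fg\subset\tilde\fg$ be the standard embedding $B_n\subset D_{n+1}$, $C_n\subset A_{2n-1}$, $F_4\subset E_6$ or $G_2\subset D_4$. Then $\tilde\fg=\fg\oplus V$, and the nonzero weights of $V$ are the short roots $\alpha$ of $\fg$. So $\gamma$ is regular semisimple in $\tilde\fg$, and the projection onto its centralizer is $\Pi$ on $\fg$ and $1-\Omega/\langle\alpha,\alpha\rangle$ on $V$. By Lemma~\ref{lem:proj}, $\gamma$ is saturated in $\tilde\fg$.

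From now on $s_i$, $s_i^*$, $\Omega$ and $\Pi$ refer to $\tilde\fg$, with the form scaled so that roots have square length $2$. In the adjoint representation we then have
\begin{equation}\label{eq:casimir}
\Omega=2(1-\Pi).
\end{equation}

\emph{Step 2: a logarithmic connection.} There is a unique $\mu\in\fg(\!(z)\!)$ orthogonal to $\ft_\gamma$ such that $\nabla=z\partial_z+\ad\mu$ preserves $\ft_\gamma$. Indeed, if $k\in G(\!(z^{1/m})\!)$ conjugates a constant Cartan subalgebra to $\ft_\gamma$, take $\mu=-(1-\Pi)(z\partial_zk\cdot k^{-1})$; uniqueness makes it Galois invariant. This description also gives $\nabla s_i=j_is_i$, that is, $[s_i,\mu]=z\partial_zs_i-j_is_i$. Applying \eqref{eq:casimir} to $\mu$, we obtain
\begin{equation}\label{eq:mu}
2\mu=\sum_i[zs_i^*,\partial_zs_i].
\end{equation}
In particular $\mu\in\fg[\![z]\!]$.

\emph{Step 3: making $\mu$ constant.} Now $\nabla$ lies in the Lie algebra of the pro-algebraic group $\C^*\ltimes G[\![z]\!]$. Its semisimple part still acts on $\ft_j$ by $j$, and so commutes with the semisimple elements of $\ft_0$. We conjugate these commuting elements into the Lie algebra of a standard maximal torus. Then $\ft_0$ lies in a constant Cartan subalgebra, which contains an element $\mu'$ such that $z\partial_z+\ad\mu'$ acts on each $\ft_j$ by $j$.

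This property says that the coefficient of $z^n$ in an element of $\ft_j$ has $\mu'$-weight $j-n$. It is kept if we apply a $\mathbb Q$-linear projection $\C\to\mathbb Q$ to the coordinates of $\mu'$ in a basis of coroots. It is also kept if we subtract from $\mu'$ its orthogonal projection to $\ft_0$. After these two changes $\mu'$ is rational. It is orthogonal to $\ft_0$, and to $\ft_j$ for $0<j<1$ by weights. By uniqueness, $\mu'$ is the element $\mu$ of Step 2 for the conjugated lift.

Consequently $\Ad(z^\mu)s=z^js(1)$ for $s\in\ft_j$. The values $s(1)$ span a Cartan subalgebra $\ft$ of $\fg$, and the displayed formula follows.

\emph{Step 4: the bound.} Let $\kappa$ be the largest eigenvalue of $\ad\mu$ on $\tilde\fg$, and suppose that $\kappa>1$. Let $\Omega_0$ be the sum of the terms of $\Omega$ with $j_i=0$. It has no pole, and its eigenvalues are non-negative constants. Its value at $z=0$ commutes with $\ad\mu$. So we may choose $0\neq v\in\tilde\fg$ of weight $\kappa$ with $\Omega_0(0)v=cv$ and $c\geq0$.

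For $j_i>0$, write $s_i=x_i+zx_i'+\cdots$ and $zs_i^*=y_i+zy_i'+\cdots$. The elements $x_i$ and $y_i$ have the positive weights $j_i$ and $1-j_i$, so they commute with $v$. The coefficient of $z^0$ in $\Omega v$ is therefore
\[
cv+\sum_{j_i>0}[y_i,[x_i',v]]=cv+\sum_{j_i>0}[[y_i,x_i'],v]=(c+2\kappa)v,
\]
where we used \eqref{eq:mu} at $z=0$. On the other hand, $\Pi$ commutes with $\nabla$, so $\Pi v$ has its eigenvalues in $\C z^\kappa$. By saturation, $\Pi v\in z\tilde\fg[\![z]\!]$. Now \eqref{eq:casimir} gives $c+2\kappa=2$, a contradiction. Hence $\kappa\leq1$. The spectrum of $\ad\mu$ is symmetric, which finishes the proof.
\end{proof}

\subsection{Spectrally determined orbits}
We use the first-order perturbation formula in the following form. If $\partial$ is a derivation of the coefficient field and $\gamma$ is regular semisimple, then the eigenvalues of $\ad\Pi(\partial\gamma)$ are the derivatives of those of $\ad\gamma$.

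\begin{lemma}\label{lem:closed}
Fix principal parts $\kappa_i\,dz$ with complex coefficients. The condition that they be the principal parts of the eigenvalues of $\ad\gamma$ is given by polynomial equations over $\C$ in the coefficients of the lift $\gamma$.
\end{lemma}

\begin{proof}
Let $P$ be the characteristic polynomial of $\ad\gamma/dz$, and let $P_0(T)=\prod_i(T-\kappa_i)$. If the condition holds, factoring $P$ shows that $P(\kappa_i+T/z)$ and $P_0(\kappa_i+T/z)$ have the same term of lowest order in $z$, for every $i$. The converse also holds, because the order of vanishing of this term at $T=0$ counts the eigenvalues with principal part $\kappa_i\,dz$. Equality of these terms is a system of affine-linear equations in the coefficients of $P$.
\end{proof}

In particular, a spectrally determined orbit remains so over any extension of $\C$.

\begin{proposition}\label{prop:todet}
If $A$ has a saturated lift $\gamma$ with $\dim\fc(\gamma)=r$, then $\cO$ is spectrally determined.
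\end{proposition}

\begin{proof}
Fix $w\in\fg[\![z]\!]$. Put $\gamma_t=\gamma+tw\,dz$ and $R=\C[t]_{(t)}$. By \eqref{eq:dimO}, the element $z^{\dim\cO/2}\wedge^NB_{\gamma_t}$ has coefficients in $R[\![z]\!]$. It is nonzero at $t=z=0$, because all the $a_i$ of $\gamma$ are $\leq0$. Under $\wedge^{2N}\fg^*\cong\wedge^r\fg$ it is a Pl\"ucker vector of the centralizer of $\gamma_t$. So it defines a direct summand $\fz_R\subset\fg\otimes R[\![z]\!]$ that gives the lattice $\fz$ both at $t=0$ and over $\C(t)$.

Suppose that $\gamma_t$ is not saturated over $\C(t)$. Then its lattice $\fz$ contains an element $s$, not divisible by $z$, such that $s/z$ has integral eigenvalues. We may change $s$ by $z\fz$ and rescale it by $\C(t)^*$. So we may assume that $s\in\fz_R$ and that $s$ is nonzero at $t=z=0$. The characteristic polynomial of $\ad(s/z)$ then has coefficients in $R[\![z]\!]$. Setting $t=0$ contradicts the saturation of $\gamma$.

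Thus $\gamma_t$ is saturated, and $\Pi(w)\in\ft_{>-1}$. By the perturbation formula, $\partial_t$ kills the principal parts of the eigenvalues of $\ad\gamma_t$. Their coefficients are algebraic over $\C(t)$, so they are constant. By Lemma~\ref{lem:closed}, $\gamma_0$ and $\gamma_1$ have these same principal parts.
\end{proof}

In the converse direction we use the following theorem: an adjoint orbit in a reductive Lie algebra meets any Borel subalgebra in a Lagrangian subvariety \cite[\S3.3]{CG}. In particular, the Kirillov--Kostant--Souriau form vanishes on every smooth subvariety of this intersection.

\begin{proposition}\label{prop:fromdet}
If $\cO$ is spectrally determined and $A$ has a saturated lift, then $\ind\cO=r$.
\end{proposition}

\begin{proof}
We may assume that $\fg$ is simple and that the saturated lift $\gamma_0$ is as in Proposition~\ref{prop:structure}. Let $\gamma=\gamma_0+w\,dz$, where the coefficients of $w$ are independent variables. Let $F$ be an algebraic closure of the field they generate. The lift $\gamma$ is regular semisimple, and $\dim\fc(\gamma)=\ind\cO$ by Lemma~\ref{lem:index}. We will prove that
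\begin{equation}\label{eq:isotropy}
\res\langle\gamma,[v,v']\rangle=0\quad\text{whenever $[v,\gamma]$ and $[v',\gamma]$ are holomorphic.}
\end{equation}
This suffices. Indeed, if normal basis vectors $f,f'$ had $B_\gamma(f,f')=z^a$ with $a>0$, then $v=z^{-a}f$ and $v'=z^{-1}f'$ would violate \eqref{eq:isotropy}.

Given $v,v'$ as in \eqref{eq:isotropy}, there are $\C$-derivations $\partial,\partial'$ of $F$ with $\partial\gamma=[v,\gamma]$ and $\partial'\gamma=[v',\gamma]$, since their values on the variables can be prescribed freely. They kill the eigenvalues of $\ad\gamma$.

\emph{Step 1: triangular form.} Let $y=z^{1/m}$ with $m$ sufficiently divisible. Write $\fg^i$ for the eigenspaces of $\ad\mu$, and put $\lambda_-=\sum_{j<0}\lambda_jz^j$. Since the eigenvalues of $\ad\mu$ are at least $-1$,
\[
\Gamma:=\Ad(z^\mu)(z\gamma/dz)=\lambda_-+\eta,\qquad\eta\in\fg\otimes F[\![y]\!],
\]
and $\eta(0)$ is the generic point of $\lambda_0+\fg^{-1}$. Let $L$ be the Levi subgroup centralizing all $\lambda_j$ with $j<0$. Let $\xi$ and $\fa$ be the orthogonal projections of $\eta(0)$ and $\fg^{-1}$ to $\fl$. Then $\xi$ is the generic point of $\lambda_0+\fa$.

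For a root $\alpha$ outside $\fl$, the series $\alpha(\lambda_-)$ has a pole. So if the $\fl^\perp$-component of $\eta$ is divisible by $y^n$, it equals $[\lambda_-,Y]$ with $Y$ divisible by $y^{n+1}$. Conjugation by $\exp Y$ removes this component up to terms divisible by $y^{n+1}$. By iteration, we conjugate $\Gamma$ into $\lambda_-+\xi+y\,\fl\otimes F[\![y]\!]$ by an element congruent to $1$ modulo $y$.

The result lies in a Borel subalgebra of $\fl$ over $F(\!(y)\!)$, and the flag variety is proper. So, for a fixed Borel subalgebra $\mathfrak b=\ft\oplus\mathfrak n$ of $\fl$, there is $k\in G(F[\![y]\!])$ with $k(0)\in L(F)$ and
\[
b:=\Ad(k^{-1})\Gamma\in\lambda_-+\mathfrak b\otimes F[\![y]\!].
\]
The constant term $b_0$ of $b$ satisfies $\xi=\Ad(k(0))b_0$.

\emph{Step 2: the space $\lambda_0+\fa$ lies in a Borel subalgebra of $\fl$.} The eigenvalues of $\ad\xi$ are the residues of the eigenvalues of $\ad\gamma$. They lie in $\C$, because $\cO$ is spectrally determined. Hence $\xi$ and $b_0$ are $F$-points of one $L$-orbit $\mathbb O$ defined over $\C$. Moreover $\langle\xi,\xi\rangle$ is constant, so $\langle\fa,\fa\rangle=0$.

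Put $\theta=\exp(2\pi i\ad\mu)$, so that $\fg^\theta=\fg^{-1}\oplus\fg^0\oplus\fg^1$. Each $\lambda_j$ is an eigenvector of $\theta$, so $\fl$ is $\theta$-stable and $\fa\subset\fl^\theta$. The orthogonal space of $\fa$ in $\fl^\theta$ is the subalgebra $\mathfrak q=\fl\cap(\fg^{-1}\oplus\fg^0)$. Since $\fa$ is isotropic, it is an ideal of $\mathfrak q$, and it is solvable by Cartan's criterion. As $\lambda_0\in\mathfrak q$, the algebra $\C\lambda_0+\fa$ is solvable, as claimed.

Let $\omega([u,x],[u',x])=\langle x,[u,u']\rangle$ be the symplectic form of $\mathbb O$. The theorem recalled above now gives
\begin{equation}\label{eq:steinberg}
\omega(\partial\xi,\partial'\xi)=\omega(\partial b_0,\partial'b_0)=0 .
\end{equation}

\emph{Step 3: the residue.} Since $\partial$ kills the eigenvalues, $\partial b\in\mathfrak n\otimes F[\![y]\!]$. Since $b$ is regular semisimple, $\partial b=[\nu,b]$ for some $\nu\in\mathfrak n\otimes F(\!(y)\!)$. Put $X=k^{-1}\partial k$ and
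\[
W=\Ad(k^{-1})\partial\Gamma=[X+\nu,b],
\]
and define $X',\nu'$ from $\partial'$ in the same way. The residue in \eqref{eq:isotropy} is unchanged if centralizer elements are added to $v$ or $v'$. It is therefore the constant term of
\begin{equation}\label{eq:expand}
\langle b,[X+\nu,X'+\nu']\rangle=-\langle W,X'\rangle+\langle X,\partial'b\rangle+\langle b,[\nu,\nu']\rangle .
\end{equation}
The last term is zero, and $W$, $X$, $X'$ and $\partial'b$ have no poles. Moreover $X(0),X'(0)\in\fl\otimes F$, and the $\fl$-component of $W(0)$ is $\Ad(k(0)^{-1})\partial\xi$. So the residue is
\[
-\langle\Ad(k(0)^{-1})\partial\xi,X'(0)\rangle+\langle X(0),\partial'b_0\rangle .
\]
Write $\partial b_0=[\nu_0,b_0]$ and $\partial'b_0=[\nu_0',b_0]$ with $\nu_0,\nu_0'\in\fl\otimes F$. The identity \eqref{eq:expand} for $b_0$, $X(0)$, $X'(0)$, $\nu_0$, $\nu_0'$ shows that this residue equals $\omega(\partial\xi,\partial'\xi)-\omega(\partial b_0,\partial'b_0)$. It vanishes by \eqref{eq:steinberg}.
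\end{proof}

\section{Meromorphic $G$-Higgs bundles}\label{sec:moduli}
\subsection{Framings and polar conditions}
A meromorphic $G$-Higgs bundle is a $G$-bundle $E$ of type $d$ together with a section $\Phi$ of $\ad E\otimes K_C(D)$. It is stable (resp.\ semistable) if $\deg\ad E_P<0$ (resp.\ $\leq0$) for every reduction $E_P$ to a maximal parabolic subgroup that is compatible with $\Phi$. For a stable pair, the sections of $\ad E$ that commute with $\Phi$ are central \cite[Proposition 2.14]{GGM}.

We write $\Bun$ for the smooth irreducible stack of $G$-bundles of type $d$, and $\Higgs^s$ for the stack of stable pairs rigidified by the center of $G$. The latter is a Deligne--Mumford stack, and for $\mathrm{GL}_r$ it is the usual moduli variety. Statements about abelian varieties refer to coarse spaces. Semistable pairs have a quasi-projective moduli space $\Higgs^{ss}$. If $p_1,\dots,p_r$ are basic invariant polynomials, of degrees $d_i$, the Hitchin map
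\[
h=(p_i(\Phi))_i:\Higgs^{ss}\longrightarrow\bigoplus_iH^0(C,K_C(D)^{d_i})
\]
is proper \cite[\S2.8]{Schmitt}. We let $\Higgs^{\ov\cO,ss}\subset\Higgs^{ss}$ be the image of the semistable pairs with polar part in $\ov\cO$; it is closed.

Let $\mathcal N$ be the stack of stable pairs with a trivialization of $E|_D$. It is open in the cotangent stack of the stack of framed bundles, and the polar part $\pol:\mathcal N\to\fg_D^*$ is the moment map for $G_D$. The Poisson structure on $\Higgs^s$ is obtained by taking the quotient, and the components of $h$ commute for it \cite{Markman}.

\begin{proposition}\label{prop:leaves}
In every genus, the connected components of $\Higgs^{\cO,s}$ are symplectic leaves, of dimension $(2g-2)\dim G+2\dim Z(G)+\dim\cO$. The closure of $\Higgs^{\cO,s}$ in $\Higgs^s$ is $\Higgs^{\ov\cO,s}$.
\end{proposition}

\begin{proof}
The deformation complex $\ad E(-D)\to\ad E\otimes K_C(D)$ of $\mathcal N$ has $\mathbb H^0=0$ by stability, and $\mathbb H^2=0$ by Serre duality. So $\mathcal N$ is smooth and symplectic. The stabilizers in $G_D$ have the center of $\fg$ as Lie algebra. Hence $\pol$ is a smooth map to the annihilator of this center. The first assertion is now Marsden--Weinstein reduction for a locally free action. Smooth maps are open, so $\pol^{-1}(\ov\cO)$ is the closure of $\pol^{-1}(\cO)$.
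\end{proof}

\subsection{The deformation theory}
Let $G$ be semisimple, and let $(E,\Phi)\in\cL:=\Higgs^{\cO,s}$ be such that $\Phi$ is generically regular semisimple. Write $\Phi_p$ for the expansion of $\Phi$ at $p\in C$ in a formal frame, and $a_i(p)$ for its invariants from Section~\ref{sec:local}. Let $\fz_\Phi\subset\ad E$ be the kernel of $\ad\Phi$. Let $\fz_\Phi^\flat\supset\fz_\Phi$ be the bundle whose local sections are the rational sections of $\fz_\Phi$ with integral eigenvalues. The two bundles agree if and only if every $\Phi_p$ is saturated.

\begin{proposition}\label{prop:rank}
The rank of $d(h|_\cL)$ at $(E,\Phi)$ is
\[
h^1(\fz_\Phi)=\tfrac12\dim\cL-\sum_{p\in C}\sum_i\max(a_i(p),0).
\]
\end{proposition}

\begin{proof}
The rank is the dimension of the span of the Hamiltonian vectors of the components of $h$. The tangent space $\mathbb H^1(\ad E\to\ad E\otimes K_C(D))$ of $\Higgs^s$ contains $H^1(\fz_\Phi)$. A linear form on $H^0(K_C(D)^{d_i})$ is a class in $H^1(K_C(D)^{1-d_i}(-D))$. Up to sign, its Hamiltonian vector is its image under the gradient
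\[
dp_i(\Phi):K_C(D)^{1-d_i}(-D)\longrightarrow\fz_\Phi .
\]
At a regular element, the gradients form a basis of the centralizer \cite{Kostant}. So the sum of these maps has torsion cokernel and is surjective on $H^1$. The rank is thus $h^1(\fz_\Phi)$.

Put $Q=\ad E/\fz_\Phi$, so that $\deg Q=-\deg\fz_\Phi$. The Pfaffian of $\langle\Phi,[\cdot,\cdot]\rangle$ is a rational section of $\det Q^\vee\otimes K_C^N$, of order $\sum_ia_i(p)$ at $p$. Hence $\deg Q=N(2g-2)-\sum_{p,i}a_i(p)$. Since $h^0(\fz_\Phi)=0$, Riemann--Roch gives
\[
h^1(\fz_\Phi)=(g-1)\dim G-\sum_{p,i}a_i(p).
\]
Now compare with \eqref{eq:dimO} and Proposition~\ref{prop:leaves}.
\end{proof}

\section{Main results}
We first prove Theorem~\ref{thm:A}, and then turn to the Hitchin map on a leaf.

\subsection{Irreducibility of the leaves}

\begin{proposition}\label{prop:dominant}
Let $G$ be simple and adjoint, and let $g\geq1$. Every component of $\Higgs^{\cO,s}$ dominates $\Bun$. For general $E$, the stable Higgs fields on $E$ with polar part in $\cO$ form an irreducible or empty variety. If $g\geq2$, then $\Higgs^{\cO,s}$ is non-empty and dense in the stack $\mathcal M$ of all pairs with polar part in $\ov\cO$.
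\end{proposition}

\begin{proof}[Proof for $g\geq2$]
Put $e=(2g-2)\dim G+\dim\cO$. Locally on $\Bun$, choose $D'$ disjoint from $D$ with $H^1(\ad E\otimes K_C(D'))=0$. If we allow arbitrary poles along $D'$, we get an irreducible stack of dimension $e+\deg D'\cdot\dim G$. In it, $\mathcal M$ is cut out by $\deg D'\cdot\dim G$ equations. So every component of $\mathcal M$ has dimension at least $e$.

For $j>0$, the bundles with $h^0(\ad E)=j$ have codimension greater than $j$ in $\Bun$ \cite[\S\S2.1, 2.10]{BD}. The fiber of $\mathcal M$ over such a bundle has dimension at most $\dim\cO+(g-1)\dim G+j$. So these bundles contribute a dimension less than $e$. Over the locus $j=0$, the stack $\mathcal M$ is an affine bundle over a bundle with fiber $\ov\cO$. Hence $\mathcal M$ is irreducible. Stable bundles exist in every type $d$, and every Higgs field on them is stable. All the assertions follow.
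\end{proof}

\begin{proof}[Proof for $g=1$]
Trivialize $K_C$. If $\cO=0$, then $\Phi$ is an infinitesimal automorphism of the pair. Stability forces $\Phi=0$, so $\Higgs^{\cO,s}$ is open in $\Bun$. We may thus assume that $\cO_p\neq0$ for some $p$.

\emph{Step 1.} Let $\cV\subset\Bun$ be a smooth irreducible locally closed substack, and let $E\in\cV$ be general. Put $\fe=H^0(\ad E)$, and let $S$ be a maximal torus of $\operatorname{Aut}E$, with Lie algebra $\fs$. We claim that
\begin{equation}\label{eq:moduli}
\dim\cV\leq\dim\fs-\dim\fe .
\end{equation}
We follow the proof that the global nilpotent cone is isotropic \cite{Faltings,Ginzburg}. Work at the geometric generic point of $\cV$, and let $u\in\fe$ be nilpotent. It lies in the nilradical of a Borel reduction $E_B$. This reduction spreads out, so deformations along $\cV$ come from $H^1(\ad E_B)$. They are therefore orthogonal to $u$ under $H^1(\ad E)=\fe^*$. Since $\fe$ is spanned by $\fs$ and by nilpotent elements, the tangent space of $\cV$ has dimension at most $\dim\fs$. This proves \eqref{eq:moduli}.

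\emph{Step 2.} Now take $\cV$ dense in the image of a component of $\Higgs^{\cO,s}$. The component has dimension $\dim\cO$. Identify $S$ with a torus of $G$. Then $E$ reduces to the centralizer of $S$, and we frame this reduction over $D$. By Serre duality, the Higgs fields on $E$ with polar part in $\cO$ form an $\fe$-torsor over $\cO\cap\fe^\perp$. The polar parts of the fields in our component therefore fill a subset of dimension at least
\[
\dim\cO-\dim\cV-\dim\fe\geq\dim\cO-\dim\fs .
\]
By Lemma~\ref{lem:sections}(1), equality holds in \eqref{eq:moduli}. Moreover, some component $Y$ of $\cO\cap\fs^\perp$ is contained in $\fe^\perp$ and contains the polar part of a stable field $\Phi$.

It now suffices to show that $\fe=\fs$ and that $Y=\cO\cap\fs^\perp$. Indeed, then $\dim\cV=0=\dim\Bun$, and the Higgs fields on $E$ with polar part in $\cO$ form an irreducible variety.

\emph{Step 3.} Apply \eqref{eq:moduli} to the substack swept out by $\cV$ under the translations of $C$. Translation does not change automorphism groups, so this substack has the same dimension as $\cV$. We may thus replace $E$ by a general translate. Then every $S$-weight space of $\fe$ that contains a nonzero nilpotent element contains one with $u(p)\neq0$.

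If $\fe\neq\fs$, such a weight vector $u$ exists, and $Y\subset u^\perp$. So Lemma~\ref{lem:sections}(2) finishes the proof unless $\cO$ is exceptional in the sense of Appendix~\ref{app}.

\emph{Step 4: exceptional orbits.} Here $\fg$ is $\mathfrak{sl}_n$ or $\mathfrak{sp}_n$, and the only pole is a simple pole at $p$ with residue $v\otimes w-c\,\mathrm{id}$. In the symplectic case $n\geq4$, $c=0$, and $w$ is dual to $v$. Lift $E$ to a vector bundle $\cE$ of rank $n$. In the symplectic case it carries a symplectic form with values in a line bundle.

The torus $S$ is the connected center of its centralizer. It gives a decomposition $\cE=\bigoplus\cE_i$ and scales the summands independently, except that in the symplectic case $\cE_{-i}$ is paired with $\cE_i$ and is scaled inversely. So $\cO\cap\fs^\perp$ is defined by the equations
\[
w_i(v_i)=c\rk\cE_i .
\]
The distinct nontrivial equations involve disjoint sets of variables. Each is irreducible unless $c=0$ and $\rk\cE_i=1$. In that case exactly one of $v_i$, $w_i$ vanishes on $Y$.

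Suppose that this case occurs. After dualizing if necessary, the set $I$ of indices with $w_i|_Y=0$ is non-empty. Its complement is non-empty because $w\neq0$. Let $i\in I$ and $j\notin I$. Since $\cE_i$ is a line bundle, $\mathcal Hom(\cE_i,\cE_j)$ is a weight summand of $\ad E$. For a section $u$ of it with $u(p)\neq0$, the function $w(u(p)v)$ does not vanish identically on $Y$. By Step 3, $\operatorname{Hom}(\cE_i,\cE_j)=0$. By Riemann--Roch, the slope of $\cE_i$ is then at least that of $\cE_j$.

The component $\cE_i\to\cE_j$ of $\Phi$ has residue $v_j\otimes w_i=0$, so it is holomorphic and hence zero. Thus $\bigoplus_{i\in I}\cE_i$ is a proper $\Phi$-invariant subbundle whose slope is at least that of $\cE$. In the symplectic case it is isotropic. This contradicts stability.

So all the equations are irreducible, and $Y=\cO\cap\fs^\perp$. They generate a prime ideal, whose elements of degree at most two are their linear combinations. Hence $w(uv)$ does not vanish on $Y$ for any nonzero nilpotent $u\in\fg$. By Step 3, $\fe=\fs$.
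\end{proof}

\begin{theorem}\label{thm:irr}
Let $G$ be connected reductive and $g\geq1$. Then $\Higgs^{\cO,s}$ is irreducible or empty. If $g\geq2$, it is non-empty and dense in $\Higgs^{\ov\cO,ss}$.
\end{theorem}

\begin{proof}
Let $G_i$ be the simple factors of the adjoint group. A Higgs field for $G$ consists of Higgs fields for the $G_i$ and a central part. The central part ranges over a non-empty affine space that does not depend on $E$. Stability is tested on the $G_i$, and the map from $\Bun$ to the product of the stacks of $G_i$-bundles is smooth. So all the conclusions of Proposition~\ref{prop:dominant} hold for $G$. Finally, if every component dominates an irreducible base and the general fiber is irreducible, there is only one component.
\end{proof}

\begin{example}\label{ex:genus0}
Let $C=\mathbb P^1$, and let $B=(b_{ij})$ be a general skew $4\times4$ matrix. Let $G=\mathrm{Sp}_4$ be the group of the form $B$. The matrices
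\[
A_1=\operatorname{diag}(1,1,0,0)B,\qquad A_2=\operatorname{diag}(0,0,1,1)B,\qquad A_3=-B
\]
lie in $\fg$ and have sum zero. They are the residues of a Higgs field on the trivial bundle. They are semisimple, and their orbits have dimensions $6$, $6$ and $8$. These orbits are determined by $b_{12}^2$, $b_{34}^2$, $\sum_{i<j}b_{ij}^2$ and $\operatorname{Pf}(B)^2$. An invariant isotropic subbundle would give, by the residue theorem, a nontrivial integral relation among four general eigenvalues. So the pair is stable, and $\Higgs^{\cO,s}$ has dimension $20-20=0$.

The functions $b_{12}$, $b_{34}$, $\sum_{i<j} b_{ij}^2$ and $\operatorname{Pf}(B)$ are algebraically independent. Hence a second matrix has the same first three values and the opposite Pfaffian. After identifying the two symplectic spaces, it gives a stable pair with the same orbits. The number $\operatorname{Pf}(B)/(b_{12}b_{34})$ depends only on the symplectic form and on the planes $\operatorname{im}A_1$ and $\operatorname{im}A_2$. It distinguishes the two pairs, so $\Higgs^{\cO,s}$ is disconnected.
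\end{example}

This completes the proof of Theorem~\ref{thm:A}.

\subsection{Integrable systems}
From now on $g\geq2$ and $\cL=\Higgs^{\cO,s}$. A central isogeny changes $\cL$ only by a finite \'etale cover and a gerbe. For a torus, $h|_\cL$ is a trivial Lagrangian fibration by abelian varieties. So in the proofs we may assume that $G$ is semisimple. Enlarging $D$ changes neither $\cL$ nor the fibers of $h|_\cL$. We may therefore also assume that $K_C(D)$ has large even degree, as in \cite{Ngo}.

We recall the following from \cite[\S\S4.3, 4.8, 4.10, 6.1]{Ngo}. Let $a=h(E,\Phi)$ be generically regular semisimple, and let $J_a$ be its regular centralizer.
\begin{enumerate}
\item[(a)] The Picard stack $P_a$ of $J_a$-torsors acts on the pairs with invariants $a$ by twisting. The action preserves local isomorphism classes, and its differential is the map $H^1(\operatorname{Lie}J_a)\to H^1(\fz_\Phi)$, which is surjective.
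\item[(b)] Up to finite groups, the identity component $P_a^0$ is an extension of an abelian variety with Lie algebra $H^1(\fz_\Phi^\flat)$ by an affine group, provided $H^0(\fz_\Phi^\flat)=0$.
\item[(c)] The condition $H^0(\fz_\Phi^\flat)=0$ depends only on $a$ and is open. It excludes compatible parabolic reductions, so all pairs with invariants $a$ are then stable.
\end{enumerate}

\begin{lemma}\label{lem:general}
For general $(E,\Phi)\in\cL$, the field $\Phi$ is generically regular semisimple and $H^0(\fz_\Phi^\flat)=0$. Moreover, $\dim\fc(\Phi_p)$ equals $\ind\cO_p$ for $p\in D$, and equals $r$ for $p\notin D$.
\end{lemma}

\begin{proof}
Let $\cL^\circ\subset\cL$ be the locus where the first two properties hold and where, for every $p\in C$, no nonzero section of $\ad E(p)$ commutes with $\Phi$. It is open, since $C$ is proper.

To see that it is non-empty, take a general holomorphic Higgs bundle $(E,\Psi)$ of type $d$. Then $E$ is stable, the cameral curve is smooth, and $\Psi$ is everywhere regular \cite{Faltings}. So $\fz_\Psi=\fz_\Psi^\flat=\bigoplus_iK_C^{1-d_i}$, and each summand has degree at most $-2$. Thus $\Psi$ satisfies the conditions that define $\cL^\circ$. These conditions are open and invariant under scaling. As $E$ is stable, it carries a field $\Phi_0$ with polar part in $\cO$. Then $\Phi_0+t\Psi=t(\Psi+\Phi_0/t)$ lies in $\cL^\circ$ for large $t$.

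Fix $p\in C$. On pairs framed over $D+p$, consider the map that restricts $\Phi$ to $D+p$. The obstruction to its smoothness lies in
\[
\mathbb H^2\big(\ad E(-D-p)\to\ad E\otimes K_C(-p)\big)=H^0(\fz_\Phi(p))^*,
\]
which vanishes over $\cL^\circ$. If $p\in D$, it follows that the constant term of $\Phi_p$ is general, and Lemma~\ref{lem:index} applies. If $p\notin D$, then $\fc(\Phi_p)$ is the centralizer of $\Phi(p)$. The non-regular elements have codimension $3$ in $\fg$, so they give a locus of codimension at least $3$ in $\cL^\circ$. The union of these loci over $p$ is not dense.
\end{proof}

\begin{theorem}\label{thm:liouville}
The leaf $\cL$ is Liouville integrable if and only if $\ind\cO_p=r$ for all $p\in D$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:rank} at a general point. The rank is $\frac12\dim\cL$ if and only if $\dim\fc(\Phi_p)=r$ for all $p\in C$. Lemma~\ref{lem:general} gives the result.
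\end{proof}

\begin{theorem}\label{thm:acis}
The three conditions of Theorem~\ref{thm:B} are equivalent.
\end{theorem}

\begin{proof}
Let $(E,\Phi)\in\cL$ be general, and let $\mathcal P$ be its $P_a^0$-orbit. By (a) and (c), $\mathcal P$ lies in a fiber of $h|_\cL$ and has dimension $h^1(\fz_\Phi)$. The Lie algebra of the stabilizer maps to zero in $H^1(\fz_\Phi^\flat)$. So, by (b), $\mathcal P$ is a torsor under a commutative group whose abelian part has dimension $h^1(\fz_\Phi^\flat)$. Its affine part has dimension
\begin{equation}\label{eq:affine}
h^1(\fz_\Phi)-h^1(\fz_\Phi^\flat)=\operatorname{length}(\fz_\Phi^\flat/\fz_\Phi).
\end{equation}
If $\cL$ is Liouville integrable, then $\mathcal P$ is open in its fiber, by Proposition~\ref{prop:rank}.

Clearly (2) implies (3). Assume (3). Then $\mathcal P$ is not uniruled, so \eqref{eq:affine} vanishes and every $\Phi_p$ is saturated. Also $\dim\fc(\Phi_p)=r$, by Proposition~\ref{prop:rank}. Proposition~\ref{prop:todet} gives (1).

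Assume (1). We first show that $\dim h(\cL)\leq h^1(\fz_\Phi^\flat)$. Let $F$ be an algebraic closure of the function field of $\cL$. Consider the generic pair on $C_F$, in a rational trivialization of $E$. For a $\C$-derivation $\partial$ of $F$, the projection $\Pi(\partial\Phi)$ is a rational section of $\fz_\Phi\otimes K_C$. Its eigenvalues are the derivatives of those of $\Phi$, so it vanishes exactly when $\partial a=0$.

These derivatives have valuation greater than $-1$ at every point of $C_F$. At a point of $D$, this holds because the principal parts are constant, by (1). At any other point $x$, an eigenvalue has an expansion $\sum_{j\geq0}c_j(z-z(x))^jdz$ in a coordinate $z$ defined over $\C$. Its derivative involves only the exponents $j\geq0$, and $j-1$ with $j>0$. Therefore $\Pi(\partial\Phi)$ lies in
\[
H^0\big((\fz_\Phi^\flat)^\vee\otimes K_C\big)=H^1(\fz_\Phi^\flat)^*,
\]
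and the inequality follows.

Since $\dim h(\cL)=h^1(\fz_\Phi)$, the number \eqref{eq:affine} vanishes at a general point. Thus $\mathcal P$ is an abelian variety, and each $\cO_p$ has a saturated lift. By Proposition~\ref{prop:fromdet} and Theorem~\ref{thm:liouville}, $\cL$ is Liouville integrable. So $\mathcal P$ is a connected component of its fiber.

By Theorem~\ref{thm:irr}, $\cL$ is dense in the irreducible space $\Higgs^{\ov\cO,ss}$. Hence every component of a general Hitchin fiber of that space passes through a general point of $\cL$, and so is one of these abelian varieties. This proves (2).
\end{proof}

\section{Applications to Liouville integrability}\label{sec:class}
Theorem~\ref{thm:C}(1) follows from Theorem~\ref{thm:acis} and Example~\ref{ex:det}. Parts (2) and (3) follow from Theorem~\ref{thm:liouville}, the additivity of the index, and the two local statements below. In both of them $\fg$ is simple, and the notation is that of Section~\ref{sec:local}.

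\begin{proposition}
If $\fg$ has type $A_1$, $A_2$, $A_3$, $B_2$, $B_3$, $D_4$ or $G_2$, then $\ind\cO=r$ for every orbit $\cO$, whatever the order of the pole.
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{lem:index}(1), a general lift gives an abelian subalgebra $\fc=\fc(\gamma)$ of dimension at least $r+2$. By Borel's fixed point theorem, the closure of its $G$-orbit in the Grassmannian contains a subspace $\fa$ stable under a Borel subgroup. This subspace is again abelian. It contains no nonzero element $s$ of the Cartan subalgebra, since it would also contain a root vector not commuting with $s$. It therefore contains no negative root vector either. So $\fa$ is an abelian ideal of the Borel subalgebra.

These ideals are read off from the root system; see \cite{Suter}. Their maximal dimensions are as follows.
\[
\begin{array}{c|ccccccc}
\text{type}&A_1&A_2&A_3&B_2&G_2&B_3&D_4\\\hline
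\max\dim\fa&1&2&4&3&3&5&6
\end{array}
\]
The first five entries are less than $r+2$. For $\mathfrak{so}_n$ with $n=7,8$, the only ideals of dimension $r+2$ are the nilradical $\C^{n-2}$ of the stabilizer of an isotropic line and, for $n=8$, its images under triality.

Such a nilradical is complementary to the opposite parabolic subalgebra
\[
\fp\cong(\C\oplus\mathfrak{so}_{n-2})\ltimes\C^{n-2}.
\]
Being complementary is an open condition, so a conjugate of $\fp$ is complementary to $\fc$. By Lemma~\ref{lem:index}(2), $\fp$ has a linear form with trivial coadjoint stabilizer, that is, it has index zero. But the Levi factor has an open orbit in the dual of $\C^{n-2}$, with stabilizer $\mathfrak{so}_{n-3}$. By Ra\"{\i}s's formula \cite{Rais}, the index of $\fp$ equals the index of this stabilizer, which is $2$. This is a contradiction.
\end{proof}

\begin{proposition}
In every other type there is an orbit with $\ind\cO>r$. It can be chosen with a pole of order $4$ in type $B_4$, and of order $2$ otherwise.
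\end{proposition}

\begin{proof}
Consider a grading $\fg=\bigoplus_{|j|\leq m}\fg_j$ and an element $X=\sum X_j$. Put $\omega_X=\langle X,[\cdot,\cdot]\rangle$. Suppose that $W$ is a graded subspace of codimension $r+2l$ such that
\begin{equation}\label{eq:W}
\omega_X|_W\text{ is nondegenerate for some }X,\qquad\text{and}\qquad\sigma>(r+l)m,
\end{equation}
where $\sigma$ is the sum of the weights of $\fg/W$. Take $X$ general, and put
\[
A=\sum_{j>-m}X_jz^{-m-j}dz .
\]
This polar part has order $2m$. We claim that its index exceeds $r$.

Let $\gamma=A+w\,dz$ be a general lift, and replace $X_{-m}$ by the component of $w(0)$ in $\fg_{-m}$. For $u\in\fg_i$ and $v\in\fg_j$ we have
\[
B_\gamma(u,v)=z^{i+j-m}\big(\omega_X(u,v)+O(z)\big).
\]
The weights of $\fg$ have sum zero. So, in a homogeneous basis, a Pfaffian of size $2s$ that omits vectors of total weight $\tau$ has valuation at least $-sm-\tau$. Equality holds when the corresponding Pfaffian of $\omega_X$ is nonzero. It follows that
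\[
a_1+\dots+a_N\geq-Nm-rm,\qquad a_1+\dots+a_{N-l}\leq-(N-l)m-\sigma .
\]
The last $l$ of the $a_i$ thus have sum at least $\sigma-(r+l)m>0$. This proves the claim. We now verify \eqref{eq:W} in three cases.

\emph{Type $A_4$.} Take the grading with $m=1$ given by blocks of sizes $2$ and $3$, and let $W=\fg_{\leq0}$. The parabolic subalgebra of $\mathfrak{sl}_{a+b}$ with blocks $a,b$ has index $\gcd(a,b)-1$ \cite{DK}. So $\omega_X|_W$ is nondegenerate for general $X$. Here $l=1$ and $\sigma=6>5$.

\emph{Type $C_3$.} Take $m=1$, $\fg_0=\mathfrak{gl}_3$ and $\fg_1=S^2\C^3$. Let $X=X_1+X_0$, where $X_1$ is nondegenerate and $X_0$ is a nonzero element of its stabilizer $\mathfrak{so}_3$. An element $u_0+u_{-1}$ lies in the kernel of $\omega_X$ on $\fg_{\leq0}$ if and only if $u_0\in\mathfrak{so}_3$ and $[X_0,u_0]+[X_1,u_{-1}]=0$. The first bracket is skew and the second is symmetric, so both vanish. Hence the kernel is $\C X_0$. Let $W$ be a graded complement to it in $\fg_{\leq0}$. Here $l=2$ and $\sigma=6>5$.

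\emph{Type $B_4$.} Take $m=2$, $\fg_0=\mathfrak{gl}_4$, $\fg_1=\C^4$ and $\fg_2=\wedge^2\C^4$, and let $W=\fg_{\leq1}$. Here $l=1$ and $\sigma=12>10$. Choose $X_2$ nondegenerate and $X_1=0$. Choose $X_0$ regular in a Cartan subalgebra $\mathfrak h$ of the stabilizer $\mathfrak{sp}_4$ of $X_2$.

The subspace $\fg_{-2}$ is isotropic and injects into $W^*$. Its orthogonal space in $W$, modulo itself, is $\fg_{-1}\oplus\mathfrak{sp}_4\oplus\fg_1$, so it suffices to prove nondegeneracy there. The form is nondegenerate on the sum of $\fg_{-1}$ and the root spaces of $\mathfrak{sp}_4$, and this sum is orthogonal to $\mathfrak h$. Passing to its orthogonal complement leaves a form on $\mathfrak h\oplus\fg_1$. For this form $\mathfrak h$ is isotropic, and it pairs with $\fg_1$ with rank $2$ when $X_{-1}$ is general. Varying $X_{-2}$ adds an arbitrary skew form on $\fg_1$ and changes nothing else. So the form is nondegenerate for general $X_{-2}$.

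\emph{The remaining types.} Each of them has a Levi subalgebra $\fl$ whose derived algebra has type $A_4$ or $C_3$. Let $A$ be the polar part just constructed for $[\fl,\fl]$. Add $s\,dz/z^2$ to it, where $s$ is semisimple with centralizer $\fl$. The leading coefficient $s+X_1$ acts invertibly on $\fl^\perp$. So any lift is conjugate, by some $\exp(z^2Y)$, to a lift whose constant term lies in $\fl$. By Lemma~\ref{lem:index}(1), we may then assume that $\gamma\in\fl(\!(z)\!)dz$. The space $\fc(\gamma)$ contains the center of $\fl$ and the corresponding space for $[\fl,\fl]$. Its dimension therefore exceeds $r$.
\end{proof}

\appendix
\section{Linear sections of coadjoint orbits}\label{app}
Here we prove the estimate used in genus one. Let $\fg$ be simple, and let $\cO\subset\fg_D^*$ be an orbit with $\cO_p\neq0$. We call $\cO$ \emph{exceptional} if $\fg$ is $\mathfrak{sl}_n$ or $\mathfrak{sp}_n$, the only pole is a simple pole at $p$, and the residue is the sum of a scalar matrix and a matrix of rank one.

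\begin{lemma}\label{lem:sections}
Let $S\subset G\subset G_D$ be a torus, with Lie algebra $\fs$.
\begin{enumerate}
\item Every component of $\cO\cap\fs^\perp$ has codimension $\dim\fs$ in $\cO$.
\item If $\cO$ is not exceptional, then $\cO\cap\fs^\perp$ is irreducible. It is not contained in $u^\perp$ for any nilpotent $S$-weight vector $u\in\fg_D$ with $u(p)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We count points by Fourier transform, as in \cite{Hausel}. Spread out the data and specialize to a finite field of large characteristic, with extensions $\mathbb F_q$. Put $e=\dim\cO$, and let $\psi$ be a nontrivial additive character. For a subspace $V\subset\fg_D$ we have
\begin{equation}\label{eq:fourier}
q^{\dim V}\,|(\cO\cap V^\perp)(\mathbb F_q)|=\sum_{x\in V(\mathbb F_q)}\mathsf F(x),\qquad\mathsf F(x)=\sum_{A\in\cO(\mathbb F_q)}\psi(A(x)).
\end{equation}
The function $\mathsf F$ is invariant under conjugation.

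Let $0\neq s\in\fs$ have centralizer $L$, and put $j=\dim Z(L)\geq1$. Let $x=s+v$, with $v\in\fl_D$ nilpotent. We claim that
\begin{equation}\label{eq:bound}
\mathsf F(x)=O(q^{e-j}),\quad\text{and}\quad\mathsf F(x)=O(q^{e-j-1})\text{ if $\cO$ is not exceptional.}
\end{equation}

Suppose first that $\cO$ has a pole of exact order $k\geq2$ at some point $p'$. Write $a$ for the leading coefficient of $A$ there. The element $\exp(z^{k-1}Y)$ changes $A$ by $[Y,a]dz/z$. Averaging over $Y$ leaves only the terms of $\mathsf F(x)$ with $[a,x(p')]=0$, and for these $a\in\fl$. The torus $Z(L)^0$ acts symplectically and with finite kernel on the adjoint orbit of $a$. Its weights on the normal space of a fixed component come in opposite pairs and span its rational character space. So the fixed locus has codimension at least $2j$, and $\mathsf F(x)=O(q^{e-2j})$.

Suppose next that all poles are simple. Let $P=LU$ be a parabolic subgroup. Since $\ad x$ is invertible on $\mathfrak u_D$, the set $x+\mathfrak u_D$ is a single $U_D$-orbit. Averaging over it leaves only the terms in which all residues lie in $\fp$. We must therefore bound the codimension of $\mathbb O\cap\fp$ in a nonzero adjoint orbit $\mathbb O$, and we may do this over $\C$.

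Let $Z\subset\mathbb O\cap\fp$ be closed, irreducible and $P$-stable. It is not $G$-stable, since $\mathbb O$ spans $\fg$. The parabolic subgroups $P_1$ that are minimal over $P$ generate $G$, so one of them does not preserve $Z$. The closure of $P_1Z$ in $\mathbb O\cap\fp_1$ then has larger dimension than $Z$. By induction, $Z$ has codimension at least $j$. If equality holds, then $\mathbb O\cap\fp'$ has codimension one for some maximal parabolic subgroup $P'$.

In that case an element of $\mathbb O$ defines a nonzero vector field on $G/P'$ that vanishes on a divisor, which is necessarily ample. A smooth projective variety with such a vector field is a projective space \cite{Wahl}. The simple Lie algebras that act transitively on $\mathbb P^{n-1}$ are $\mathfrak{sl}_n$ and $\mathfrak{sp}_n$. A matrix whose vector field vanishes on a divisor is a scalar plus a matrix of rank one. Finally, two nonzero residues together give codimension at least $2j$. This proves \eqref{eq:bound}.

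Only finitely many groups $L$ occur, each for at most $q^j$ elements $s$. For $V=\fs$, the right side of \eqref{eq:fourier} is thus $O(q^e)$. If $\cO$ is not exceptional, it is $|\cO(\mathbb F_q)|+O(q^{e-1})$. Every component of $\cO\cap\fs^\perp$ has codimension at most $\dim\fs$, so the Lang--Weil estimates give (1) and the irreducibility in (2).

Now take $V=\fs\oplus\C u$. If $\cO\cap\fs^\perp\subset u^\perp$, the left side of \eqref{eq:fourier} is asymptotic to $q^{e+1}$. For $s\neq0$, either $[s,u]=0$ or $s+tu$ is conjugate to $s$. So \eqref{eq:bound} applies, and these terms contribute $O(q^e)$. The terms with $s=0$ have sum $q\,|(\cO\cap u^\perp)(\mathbb F_q)|$. The linear span of $\cO$ is a $\fg_D$-module, and so it contains all simple polar parts at $p$. Since $u(p)\neq0$, we have $\cO\not\subset u^\perp$, and this sum is also $O(q^e)$. This contradiction proves (2).
\end{proof}

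\end{document}
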